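\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\rc}{\mathrm c}
\newcommand{\rf}{\mathrm f}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[Wetting models with general increments]{Infinite volume limits for wetting models\\ with general increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study continuous and discrete (1+1)--dimensional wetting models with no assumption on the mean, the moments or the tails of the increments. For every pinning strength and both boundary conditions we prove that the infinite volume limit exists, once the height $+\infty$ is allowed, and we identify it as an explicit Markov chain. We decide exactly when the heights stay finite, when the two boundary conditions give the same limit, and when the critical chain is null recurrent. In particular, the theorem proved by Caravenna, Giacomin and Zambotti for walks attracted to the Gaussian law holds for every recurrent walk. An anti--concentration inequality for conditioned walks takes the place of regular variation.
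\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\mu$ be the Lebesgue measure on $\R$ or the counting measure on $\Z$. Let $p=e^{-V}/\kappa$ be a probability density with respect to $\mu$ which gives positive mass to both $(0,\infty)$ and $(-\infty,0)$. Our only further requirements are the following.
\begin{itemize}
\item {\bf Continuous set--up:} $p$ is bounded.
\item {\bf Discrete set--up:} $p$ is aperiodic, that is, the differences of points of its support generate $\Z$. All heights are then understood to be integers.
\end{itemize}
For $\gep\ge0$ put $\mu_\gep(\dd x):=\ind_{(x>0)}\mu(\dd x)+\gep\delta_0(\dd x)$. The wetting model of length $N$ is the law
\begin{equation}\label{model}
\bP^a_{\gep,N}(\dd x):=\frac{\psi^a(x_N)}{Z^a_N}\prod_{i=1}^N p(x_i-x_{i-1})\,\mu_\gep(\dd x_i),\qquad x_0:=0,
\end{equation}
on $(\R^+)^N=[0,\infty)^N$. The boundary condition $a$ is either $\rf$ ({\sl free}), with $\psi^\rf:=1$, or $\rc$ ({\sl constrained}), with $\psi^\rc(x):=p(-x)$. We write $Z^a_N(x)$ for the normalizing constant when $x_0=x\ge0$, so that $Z^a_N=Z^a_N(0)$ and $Z_0^a(\cdot)=\psi^a(\cdot)$.

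This is the model of Caravenna, Giacomin and Zambotti \cite{CGZ}. They assume $V(0)<\infty$, which makes aperiodicity a matter of choosing the unit of length. In the continuous set--up they ask for continuity of $p$, where we ask for boundedness. The local limit theorem that they use already requires a convolution power of $p$ to be bounded.

\subsection{The random walk and its tilts}
Under $\bP$, let $S_n=Y_1+\dots+Y_n$ be the random walk with step density $p$. Let $p_n$ be the $n$--fold convolution of $p$, and let $\tau:=\inf\{n\ge1:S_n\le0\}$. We recall from \cite[Ch.~VI and XII]{Fe} that $\bE[\tau]<\infty$ if and only if $S$ drifts to $-\infty$, that $\bP(\tau=\infty)>0$ if and only if $S$ drifts to $+\infty$, and that $S$ is recurrent if and only if $\sum_n\bP(|S_n|\le1)=\infty$.

The function $M(\lambda):=\bE[e^{\lambda Y_1}]\in(0,\infty]$ is lower semicontinuous, is strictly convex on the interval where it is finite (possibly $\{0\}$), and diverges as $|\lambda|\to\infty$. It therefore has a unique minimizer $\lambda_\rc$. We set
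\[
\lambda_\rf:=\max(\lambda_\rc,0),\qquad \rho_a:=M(\lambda_a),\qquad\text{so that}\quad 0<\rho_\rc\le\rho_\rf\le1 .
\]
Let $\bQ_a$, with expectation $\bE_a$, be the law of the walk with step density $e^{\lambda_ay}p(y)/\rho_a$. If $S$ is recurrent, for instance centered, then $\lambda_\rc=0$ and $\bQ_\rc=\bQ_\rf=\bP$. Indeed, otherwise $\rho_\rc<1$ and $\bP(|S_n|\le1)\le e^{|\lambda_\rc|}\rho_\rc^n$ is summable.

\subsection{The phase diagram and earlier results}
The localization transition and the Brownian scaling limits of \eqref{model} were studied by Isozaki and Yoshida \cite{IY} for nearest neighbor walks, and by Deuschel, Giacomin and Zambotti \cite{DGZ} for continuous walks of finite variance. The main result of \cite{CGZ}, Theorem~4.1 there, says that if $S$ is centered and attracted to the Gaussian law, then:
\begin{itemize}
\item[($\star$)] For every $\gep\ge0$, the laws $\bP^\rf_{\gep,N}$ and $\bP^\rc_{\gep,N}$ have a common weak limit on $(\R^+)^\N$. It is a Markov chain, which is transient below a critical value of $\gep$, null recurrent at that value, and positive recurrent above it.
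\end{itemize}
The proof uses the regular variation of the weight of a long excursion. Berger and Massouli\'e \cite{BM}, relying on local estimates from \cite{CC} (see also \cite{VW}), treat the constrained partition function for walks attracted to a strictly stable law with positivity parameter in $(0,1)$. They find in particular that the transition is of first order when such a walk is transient. To our knowledge this is the widest class of increments treated so far.

More is known when $\gep=0$. The free model is then the walk conditioned to stay positive. Bertoin and Doney \cite{BD} proved its convergence for all oscillating walks. For negative drift, the results we know of make assumptions on the upper tail \cite{BD,Ke,DVW}, or assume that $\bP(S_n\ge0)/n$ is subexponential up to an exponential factor, as Denisov and Shneer do \cite{DS}. For integer walks with steps $\ge-1$, the constrained model codes a simply generated tree. Janson \cite{Ja} found the local limit of such trees for arbitrary weights, including a condensation regime, and Stufler \cite{Stu} showed that their partition functions are always subexponential. These are the closest precedents for what follows.

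\subsection{Outline of the results}
We solve the infinite volume problem for every $p$, every $\gep\ge0$ and both boundary conditions. Theorem~\ref{main} shows that $\bP^a_{\gep,N}$ always converges on $[0,\infty]^\N$, and that the nature of the limit can be read from the tilted walk. Exactly three departures from ($\star$) occur:
\begin{itemize}
\item[(i)] if $S$ is transient under $\bQ_a$, the critical chain is positive recurrent;
\item[(ii)] if $S$ drifts to $-\infty$ under $\bQ_a$, the strictly delocalized interface jumps to $+\infty$ after finitely many steps;
\item[(iii)] if $\lambda_\rc<0$, the two boundary conditions have different critical points, and different limits below the larger one.
\end{itemize}
Thus ($\star$) holds if and only if $\lambda_\rc\ge0$ and $S$ is recurrent under $\bQ_\rc$.

We also obtain an asymptotic equivalent of $Z^a_N$ in all cases but one. At the critical point of a recurrent tilted walk we prove only a ratio limit, which is all that Theorem~\ref{main} needs. Scaling limits are not considered.

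The paper is arranged as follows.
\begin{itemize}
\item[--] Section~\ref{sec:ren} gives the renewal equation and states the random walk estimates.
\item[--] Section~\ref{sec:Z} deals with the partition function.
\item[--] Section~\ref{sec:inf} contains the main theorem and its proof.
\item[--] Appendices~\ref{app:A} and~\ref{app:B} prove the random walk estimates. The key step is Lemma~\ref{anti}.
\end{itemize}

\section{The renewal structure}\label{sec:ren}

Constants $c,C>0$ may change from line to line and do not depend on time indices. ``Locally uniformly'' refers to the height $x$ ranging in a bounded set.

Denote by $D_n(x)$, $n\ge1$, and $P_n(x)$, $n\ge0$, the values at $\gep=0$ of $Z^\rc_{n-1}(x)$ and of $Z^\rf_n(x)$. Thus $D_n(x)$ is the weight of the paths from $x$ which stay positive until they land on $0$ at time $n$. Put $K(n):=D_n(0)$ and $P(n):=P_n(0)=\bP(\tau>n)$. Splitting at the first contact with the wall gives
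\begin{equation}\label{renewal}
Z^a_N(x)=b^a_N(x)+\gep\sum_{t=1}^ND_t(x)\,Z^a_{N-t},\qquad b^\rc_N:=D_{N+1},\quad b^\rf_N:=P_N .
\end{equation}
The dependence on $x$ will be described through the measure
\[
U_a(\dd z):=\sum_{n\ge0}\bQ_a(S_1\le0,\dots,S_n\le0,\,-S_n\in\dd z).
\]
By duality this is the renewal measure of the weak descending ladder heights under $\bQ_a$, so it is finite on bounded sets. We set
\[
W_a(x):=U_a([0,x))\quad(x>0),\qquad W_a(0):=1,\qquad B_a(x):=e^{\lambda_ax}W_a(x).
\]
Note that $W_a\ge1$. Finally, let $\gamma_a:=\sum_{n\ge1}\rho_a^{-n}K(n)$ and
\[
(\chi,\ell):=\begin{cases}(1,\ \lambda_\rf)&\text{in the continuous set--up,}\\
(1-\gamma_\rc,\ e^{\lambda_\rf}-1)&\text{in the discrete set--up.}\end{cases}
\]

\subsection{The constrained case}
Our reference sequence is
\[
\alpha_n:=\rho_\rc^{-n}\,p_n(0)/n .
\]
For $n=0$, and for the finitely many $n$ with $p_n(0)=0$ (see \eqref{lower}), we put $\alpha_n:=1$. The next three results are proved in Appendix~\ref{app:B}.

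\begin{prop}\label{propc}
We have $\alpha_{n+1}/\alpha_n\to1$ and, for $1\le t<n$,
\begin{equation}\label{key}
\alpha_t\le\frac C{t^{3/2}},\qquad \alpha_t\,\alpha_{n-t}\le\frac{C\,\alpha_n}{(t\wedge(n-t))^{3/2}} .
\end{equation}
Moreover $0<\gamma_\rf\le\gamma_\rc<\infty$, $\chi>0$, and locally uniformly in $x\ge0$
\begin{equation}\label{Das}
D_n(x)\sim\chi\,B_\rc(x)\,\rho_\rc^n\,\alpha_n\qquad(n\to\infty).
\end{equation}
\end{prop}

The walk $-S$ has the same $\rho_\rc$ and the same $\alpha_n$. By time reversal, its function $D_n(\cdot)$ is the density of $\bP(\tau>n,\,S_n\in\cdot\,)$. Hence, for each $L\ge1$ and some $C_L\in(0,\infty)$,
\begin{equation}\label{dual}
\bP(\tau>n,\,S_n\le L)\sim C_L\,\rho_\rc^n\,\alpha_n .
\end{equation}

Let $\cS$ be the class of nonnegative sequences $y=(y_n)_{n\ge0}$ for which $[y]:=\lim_ny_n/\alpha_n$ exists and is finite. Write $|y|:=\sum_ny_n$. The bounds \eqref{key} give access to the subexponential calculus of Chover, Ney and Wainger \cite{CNW}, in the following form.

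\begin{lemma}\label{conv}
Let $y,y'\in\cS$.
\begin{itemize}
\item[(a)] $y*y'\in\cS$ and $[y*y']=[y]\,|y'|+|y|\,[y']$. If $y$ depends on a parameter, and $y_n/\alpha_n$ is uniformly bounded and converges uniformly, then $(y*y')_n/\alpha_n$ converges uniformly too.
\item[(b)] If $\Phi(s)=\sum_jc_js^j$ has radius of convergence larger than $|y|$, then $\sum_jc_j\,y^{*j}_n/\alpha_n\to\Phi'(|y|)\,[y]$.
\end{itemize}
\end{lemma}

\subsection{The free case}
Cut a path at the last time at which it attains its minimum, and reverse the order of the increments before that time. For every random walk this gives
\begin{equation}\label{min}
P_n(x)=\sum_{t=0}^n\bP(S_1\le0,\dots,S_t\le0,\,S_t>-x)\,P(n-t),\qquad x>0 .
\end{equation}

\begin{prop}\label{propf}
We have $P(n+1)/P(n)\to\rho_\rf$, and $P_n(x)/P(n)\to B_\rf(x)$ locally uniformly in $x\ge0$. Moreover:
\begin{itemize}
\item[(i)] if $\lambda_\rc<0$, then $\lim_nP(n)>0$;
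\item[(ii)] if $\lambda_\rc=0$, then $\limsup_n\sum_{t=m}^n\alpha_tP(n-t)/P(n)\le C/\sqrt m$ for all $m\ge1$;
\item[(iii)] if $\lambda_\rc>0$, then $\beta_n:=\rho_\rf^{-n}P(n)$ defines an element of $\cS$, and $[\beta]=|\beta|/\ell$.
\end{itemize}
\end{prop}

For $\lambda_\rc\le0$ we shall use the following consequence of (i), (ii) and $P(n+1)/P(n)\to1$. Let $w_t(x)\ge0$ be such that $\sup_{x\le L}w_t(x)$ is summable if $\lambda_\rc<0$, and is $O(\alpha_t)$ if $\lambda_\rc=0$. If $y_n/P(n)\to A\in(0,\infty)$ then, uniformly in $x\le L$,
\begin{equation}\label{rule}
\frac1{P(n)}\sum_{t=0}^nw_t(x)\,y_{n-t}\ \longrightarrow\ A\sum_{t\ge0}w_t(x).
\end{equation}
Indeed, each term converges, and the terms with $t\ge m$ have a small sum when $m$ is large.

\section{Asymptotic behavior of the partition function}\label{sec:Z}

Fix $a$ and $\gep$, and put
\[
\gep^*_a:=1/\gamma_a,\qquad\delta:=\gep/\gep^*_a .
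\]
If $\delta\le1$ let $r:=\rho_a$. If $\delta>1$ let $r>\rho_a$ be the unique solution of $\gep\sum_nr^{-n}K(n)=1$. Define
\begin{equation}\label{defh}
D(x):=\sum_{n\ge1}r^{-n}D_n(x),\qquad h(x):=\gep D(x)+(1-\delta)^+B_a(x).
\end{equation}
Then $h(0)=1$. By Proposition~\ref{propc} and $D_n\le\sup p$, the function $h$ is bounded away from $0$ and $\infty$ on bounded sets.

Throughout this section we write
\[
z_n(x):=r^{-n}Z^a_n(x),\qquad\beta_n(x):=r^{-n}b^a_n(x),\qquad k_n(x):=\gep r^{-n}D_n(x),
\]
with $k_0(x):=0$, and we omit $x$ when $x=0$. Then $|k|=\delta\wedge1$, and \eqref{renewal} becomes
\begin{equation}\label{ren2}
z(x)=\beta(x)+k(x)*z,\qquad\text{so that}\qquad z=\beta*u,\quad u:=\sum_{j\ge0}k^{*j}.
\end{equation}
We also put $\bar m:=\sum_nnk_n$.

\subsection{The strictly delocalized regime}

\begin{lemma}\label{deloc}
If $\delta<1$ then, as $N\to\infty$,
\begin{equation}\label{Zas}
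Z^\rc_N\sim\frac{\chi}{(1-\delta)^2}\,\frac{p_{N+1}(0)}N,\qquad
Z^\rf_N\sim\Big(\frac1{1-\delta}+\frac{\gep\chi\ell}{(1-\delta)^2}\Big)P(N).
\end{equation}
Moreover $Z^a_{N+1}/Z^a_N\to r$, and $Z^a_N(x)/Z^a_N\to h(x)$ locally uniformly.
\end{lemma}

\begin{proof}
Suppose first that $a=\rc$ or $\lambda_\rc>0$, so that $\lambda_a=\lambda_\rc$. By Propositions~\ref{propc} and~\ref{propf}, the sequences $k(x)$ and $\beta(x)$ belong to $\cS$, with
\[
[k(x)]=\gep\chi B_a(x),\qquad[\beta(x)]=[\beta]B_a(x),\qquad[\beta]>0,
\]
and these limits are locally uniform. Lemma~\ref{conv} gives $[u]=\gep\chi/(1-\delta)^2$, and then
\[
[z]=\frac{[\beta]}{1-\delta}+\frac{\gep\chi\,|\beta|}{(1-\delta)^2}.
\]
For $a=\rc$ we have $[\beta]=\rho_\rc\chi$ and $|\beta|=\rho_\rc\gamma_\rc$. For $a=\rf$ we have $|\beta|=\ell[\beta]$. This proves \eqref{Zas}. Applying Lemma~\ref{conv}(a) to \eqref{ren2} we get, locally uniformly,
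\[
[z(x)]=B_a(x)\big([\beta]+\gep\chi|z|\big)+\gep D(x)\,[z].
\]
The case $x=0$ shows that $[\beta]+\gep\chi|z|=(1-\delta)[z]$. Hence $[z(x)]=h(x)[z]$.

Suppose now that $a=\rf$ and $\lambda_\rc\le0$, so that $r=1$ and $\ell=0$. We have $|u|=1/(1-\delta)$, and $u\in\cS$ if $\lambda_\rc=0$. So \eqref{rule} with $w=u$ gives $z_n\sim P(n)/(1-\delta)$. A second use of \eqref{rule}, with $w=k(x)$ and $y=z$, gives $(k(x)*z)_n/z_n\to\gep D(x)$. Also $P_n(x)/z_n\to(1-\delta)B_\rf(x)$. Both limits are locally uniform, and their sum is $h(x)$.

In all cases the limit of $Z^a_{N+1}/Z^a_N$ follows from \eqref{Zas}.
\end{proof}

\subsection{The critical regime}
Here we need a ratio theorem for renewal equations, of the type found in \cite{dBE,GOR}. We include its proof.

\begin{lemma}\label{crit}
If $\delta=1$ then $Z^a_{N+1}/Z^a_N\to r$. Moreover $\bar m<\infty$ if and only if $S$ is transient under $\bQ_a$, and in that case
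\begin{equation}\label{Zcrit}
Z^a_N\sim\frac{r^N}{\bar m}\sum_{n=0}^Nr^{-n}b^a_n(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Das}, $nk_n\sim\gep\chi\rho_a^{-n}p_n(0)$. By Lemma~\ref{ratio}, this is asymptotic to a positive multiple of $\bQ_a(|S_n|\le1)$, which proves the criterion for $\bar m<\infty$.

The probability $k$ is aperiodic, since $k_n>0$ for large $n$. If $\bar m<\infty$, the Renewal Theorem gives $u_n\to1/\bar m$. As $\beta$ is bounded, \eqref{Zcrit} and the ratio limit follow from $z=\beta*u$.

Let now $\bar m=\infty$. Then $\rho_a=\rho_\rc$, so both $k_{t+1}/k_t$ and $\beta_{t+1}/\beta_t$ tend to $1$. Fix $\eta\in(0,1)$, and take any $m$ such that both ratios lie in $[1-\eta,1+\eta]$ for $t\ge m$.

The number $z_n$ is the sum of the weights $k_{t_1}\cdots k_{t_j}\beta_s$ of all words $(t_1,\dots,t_j,s)$, $j\ge0$, whose letters add up to $n$. The words with all letters smaller than $m$ have exponentially small total weight, because $\sum_{t<m}k_t<1$. They are negligible, since $z_n\ge\beta_n=e^{-o(n)}$. In each remaining word, add $1$ to the last of the largest letters. This map is injective, because the modified letter becomes the unique largest one. It multiplies the weight by at least $1-\eta$. As $\eta$ is arbitrary,
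\begin{equation}\label{liminf}
\liminf_n z_{n+1}/z_n\ge1 .
\end{equation}

Next put $\Delta_n:=(z_{n+1}-(1+\eta)z_n)^+$. Comparing the equations $z=\beta+k*z$ at times $n+1$ and $n\ge m$, we find
\[
\Delta_n\le\sum_{t=1}^mk_t\,\Delta_{n-t}+k_{m+1}\,z_{n-m}.
\]
By \eqref{liminf} and $\Delta_{n-t}\le z_{n+1-t}$, the quantity $\Delta:=\limsup_n\Delta_n/z_n$ is finite. It then satisfies $\Delta\le\Delta\sum_{t\le m}k_t+k_{m+1}$, that is, $\Delta\le k_{m+1}/\sum_{t>m}k_t$. This bound tends to $0$ as $m\to\infty$, because $k_{t+1}/k_t\to1$. Hence $\limsup_nz_{n+1}/z_n\le1+\eta$.
\end{proof}

\subsection{The localized regime}

\begin{lemma}\label{loc}
If $\delta>1$ then $\bar m<\infty$ and $Z^a_N\sim r^N|\beta|/\bar m$, with $0<|\beta|<\infty$.
\end{lemma}

\begin{proof}
Since $r>\rho_a$, both $\beta$ and the aperiodic probability $k$ decay exponentially. Apply the Renewal Theorem to $z=\beta*u$.
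\end{proof}

\section{The infinite volume limit}\label{sec:inf}

We regard $\bP^a_{\gep,N}$ as a law on infinite sequences by putting $x_i=0$ for $i>N$. With $r$ and $h$ as in Section~\ref{sec:Z}, consider the kernel
\begin{equation}\label{kernel}
\Pi(x,\dd y):=\frac{h(y)}{r\,h(x)}\,p(y-x)\,\mu_\gep(\dd y),\qquad x,y\in\R^+ .
\end{equation}
Its mass is at most one, by Proposition~\ref{mass} below. We send the missing mass to an absorbing state $+\infty$, and we denote by $\bP^a_\gep$ the law of the resulting Markov chain started at $0$. Recurrence properties refer to the state $0$. This state is reached from $x\in(0,\infty)$ with probability $\gep D(x)/h(x)$, which is positive if $\gep>0$ and equals $1$ if $\gep\ge\gep^*_a$.

\begin{theorem}\label{main}
For every $\gep\ge0$ and $a\in\{\rf,\rc\}$, the law $\bP^a_{\gep,N}$ converges weakly to $\bP^a_\gep$ on $[0,\infty]^\N$. The limit chain behaves as follows.
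\begin{enumerate}
\item If $\gep>\gep^*_a$, it is positive recurrent.
\item If $\gep=\gep^*_a$, it is null recurrent when $S$ is recurrent under $\bQ_a$, and positive recurrent otherwise.
\item If $\gep<\gep^*_a$ and $S$ does not drift to $-\infty$ under $\bQ_a$, it is transient and tends to $+\infty$.
\item If $\gep<\gep^*_a$ and $S$ drifts to $-\infty$ under $\bQ_a$, it is almost surely absorbed at $+\infty$ after finitely many steps.
\end{enumerate}
In cases {\rm(1)--(3)} all heights are finite and the finite dimensional marginals converge in total variation, so the convergence holds on $(\R^+)^\N$. In case {\rm(4)} no subsequence converges weakly on $(\R^+)^\N$.

Finally, $\bP^\rf_\gep=\bP^\rc_\gep$ if and only if $\lambda_\rc\ge0$ or $\gep\ge\gep^*_\rf$.
\end{theorem}

Put $\pi_a:=1/\bE_a[\tau]$, which is positive exactly when $S$ drifts to $-\infty$ under $\bQ_a$.

\begin{prop}\label{mass}
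For all $x\ge0$ we have $\Pi(x,\R^+)=1-(1-\delta)^+\pi_a\,e^{\lambda_ax}/h(x)$.
\end{prop}

\begin{proof}
We first recall why the following classical identity holds:
\begin{equation}\label{Wharm}
\bE_a[W_a(x+Y_1);\,x+Y_1>0]=W_a(x)-\pi_a,\qquad x\ge0 .
\end{equation}
For $s\in(0,1)$ let $R_s(x):=\sum_{n\ge0}s^n\bQ_a(x+S_i>0,\ 1\le i\le n)$. The Markov property gives $s\,\bE_a[R_s(x+Y_1);\,x+Y_1>0]=R_s(x)-1$. By \eqref{min} applied under $\bQ_a$, the ratio $R_s(x)/R_s(0)$ increases to $W_a(x)$ as $s\uparrow1$, while $R_s(0)\uparrow\bE_a[\tau]$. Dividing by $R_s(0)$ and letting $s\uparrow1$ yields \eqref{Wharm}.

Write $T\phi(x):=\bE[\phi(x+Y_1);\,x+Y_1>0]$. Then \eqref{Wharm} reads $TB_a(x)=\rho_a(B_a(x)-\pi_ae^{\lambda_ax})$. Since $D_1(x)=p(-x)$ and $D_{n+1}=TD_n$, we also have $TD(x)=rD(x)-p(-x)$. Recalling that $r=\rho_a$ when $\delta<1$, we obtain
\[
r\,h(x)\,\Pi(x,\R^+)=Th(x)+\gep\,p(-x)=r\,h(x)-r\,(1-\delta)^+\pi_a\,e^{\lambda_ax}.\qedhere
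\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\sl Convergence.} Fix $j\ge1$, and take as reference the finite measure $\prod_{i\le j}p(x_i-x_{i-1})\mu_\gep(\dd x_i)$ on $(\R^+)^j$. On this set, the densities of $(x_1,\dots,x_j)$ under $\bP^a_{\gep,N}$ and under $\bP^a_\gep$ are respectively
\begin{equation}\label{dens}
Z^a_{N-j}(x_j)/Z^a_N\qquad\text{and}\qquad r^{-j}h(x_j).
\end{equation}

Let $\delta\ge1$. By \eqref{renewal}, Lemmas~\ref{crit} and~\ref{loc}, and Fatou's lemma,
\[
\liminf_N\frac{Z^a_{N-j}(x)}{Z^a_N}\ge\gep\sum_{t\ge1}D_t(x)\,r^{-j-t}=r^{-j}h(x).
\]
By Proposition~\ref{mass}, both functions in \eqref{dens} are probability densities. As in \cite{BD}, the lower bound therefore suffices: the positive part of the second minus the first tends to $0$ in $L^1$ by dominated convergence. This is convergence in total variation.

Let $\delta<1$. By Lemma~\ref{deloc}, the first function in \eqref{dens} converges to the second uniformly on $\{x_j\le L\}$. Given a measurable $\Phi$ on $[0,L]^n$ with $|\Phi|\le1$, set
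\[
\Phi_j:=\Phi(x_1\wedge L,\dots,x_j\wedge L,L,\dots,L),\qquad0\le j\le n .
\]
Then $\Phi_0$ is constant, while $\Phi_j-\Phi_{j-1}$ depends only on $x_1,\dots,x_j$ and vanishes unless $x_j\le L$. Summing over $j$, we see that the law of $(x_1\wedge L,\dots,x_n\wedge L)$ converges in total variation, for all $n$ and $L$. This gives weak convergence on $[0,\infty]^\N$. If $\pi_a=0$, the limit heights are finite by Proposition~\ref{mass}, and letting $L\to\infty$ removes the truncation.

\smallskip
{\sl Classification.} By \eqref{dens}, the first return of the chain to $0$ occurs at time $n$ with probability $k_n=\gep r^{-n}K(n)$. Since $|k|=\delta\wedge1$, statements (1) and (2) follow from Lemmas~\ref{loc} and~\ref{crit}. Next, for every $\gep$ and $L\ge1$, \eqref{dual} gives
\begin{equation}\label{low}
\begin{split}
\bP^a_\gep(x_1>0,\dots,x_n>0,\ x_n\le L)&=r^{-n}\bE[h(S_n);\,\tau>n,\,S_n\le L]\\
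&\asymp(\rho_\rc/r)^n\,\alpha_n ,
\end{split}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants for large $n$.

Let $\delta<1$. The expected number of visits to $0$ is $1/(1-\delta)$, and the right side of \eqref{low} is summable. So the chain spends a finite expected time in $[0,L]$, which proves (3). By iteration of \eqref{Wharm},
\begin{align*}
\bP^a_\gep\big(x_1,\dots,x_n\in(0,\infty)\big)&=r^{-n}\bE[h(S_n);\,\tau>n]\\
&=\sum_{t>n}k_t+(1-\delta)\big(1-\pi_a\bE_a[\tau\wedge n]\big).
\end{align*}
If $\pi_a>0$ this tends to $0$. After each visit to $0$ the chain then either returns or is absorbed, and (4) follows. In this case $\bP^a_\gep((\R^+)^\N)=0$. A subsequential limit on $(\R^+)^\N$ would also be a limit on $[0,\infty]^\N$, so there is none.

\smallskip
{\sl Boundary conditions.} If $\lambda_\rc\ge0$, then $r$ and $h$ do not depend on $a$. Let $\lambda_\rc<0$, so that $\rho_\rc<\rho_\rf=1$ and $\gep^*_\rc<\gep^*_\rf$. If $\gep\ge\gep^*_\rf$, then for both values of $a$ the number $r$ solves $\gep\sum_nr^{-n}K(n)=1$ and $h=\gep D$, so the limits agree. If $\gep<\gep^*_\rf$, then $r=1$ for $a=\rf$, while $r<1$ for $a=\rc$ because $\gep\sum_nK(n)<1$. The probabilities \eqref{low} then have different exponential rates under the two limits.
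\end{proof}

\subsection{More on the phase diagram}
A recurrent walk does not drift to $-\infty$. Theorem~\ref{main} therefore determines the exact range of validity of the theorem of \cite{CGZ}.

\begin{cor}
Statement $(\star)$ holds if and only if $\lambda_\rc\ge0$ and $S$ is recurrent under $\bQ_\rc$. In particular it holds for every recurrent walk, and so whenever $\bE[Y_1]=0$.
\end{cor}

All three exceptions do occur. A symmetric transient walk has $\lambda_\rc=0$ and oscillates, so the only change to ($\star$) is that the critical chain is positive recurrent. A walk with negative mean and $M(\lambda)=\infty$ for all $\lambda>0$ falls under (4) for $\gep<\gep^*_a$. This is the analogue of condensation in \cite{Ja}. For Gaussian steps with mean and variance $1$ we have $\lambda_\rc=-1$, and the identity $K(n)=p_n(0)/n$ of \S\ref{app:c} gives
\[
\gep^*_\rc=\frac{\sqrt{2\pi}}{\sum_{n\ge1}n^{-3/2}}\ <\ \gep^*_\rf=\frac{\sqrt{2\pi}}{\sum_{n\ge1}e^{-n/2}n^{-3/2}} .
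\]

\appendix

\section{Two estimates for general random walks}\label{app:A}

In both appendices we write $\lambda=\lambda_\rc$, $\rho=\rho_\rc$, $\bQ=\bQ_\rc$ and, for $n\ge1$,
\[
q_n(x):=\rho^{-n}e^{\lambda x}p_n(x),\qquad\varphi_n:=n\alpha_n,\qquad\theta_n:=\bP(S_n>0).
\]
Thus $q_n$ is the density of $S_n$ under $\bQ$, and $\varphi_n=q_n(0)$ whenever the latter is positive. In both set--ups $\mu((0,1])=1$ and, if $\lambda\ge0$,
\begin{equation}\label{ell}
\ell\int_{[y,x)}e^{\lambda z}\mu(\dd z)=e^{\lambda x}-e^{\lambda y},\qquad y\le x .
\end{equation}

\subsection{A ratio limit theorem}
The next lemma is a version of the ratio theorems of Chung and Erd\H os \cite{CE} and Stone \cite{St}. We need it for densities, and $q_1$ may be unbounded, so we give a proof. It uses Csisz\'ar's entropy method \cite{Cs}.

\begin{lemma}\label{ratio}
We have $\varphi_{n+1}/\varphi_n\to1$, and $q_n(x)/\varphi_n\to1$ locally uniformly. If $\lambda\ge0$, then also $\theta_{n+1}/\theta_n\to\rho$ and $p_n(0)/\theta_n\to\ell$.
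\end{lemma}

\begin{proof}
We start with a rough bound: for every $L$,
\begin{equation}\label{lower}
\inf_{|x|\le L}q_n(x)\ge e^{-o(n)} .
\end{equation}
For large $R$, let $\rho_R$ be the minimum of $M_R(s):=\bE[e^{sY_1};|Y_1|\le R]$. The sets $\{M_R\le\sup_{R'}\rho_{R'}\}$ are nonempty, compact and decreasing, so they have a common point. Hence $\rho_R\uparrow\rho$. Tilting $p\ind_{[-R,R]}$ by the minimizer of $M_R$ gives a centered bounded density with compact support, which is aperiodic in the discrete set--up. The classical local limit theorem for this density \cite[\S XV.5]{Fe} shows that $p_n(x)\ge c\rho_R^n/\sqrt n$ for $|x|\le L$ and large $n$. This proves \eqref{lower}.

Consider exchangeable laws on $\R^n$ whose relative entropy $H_n$, with respect to the law of $(Y_1,\dots,Y_n)$ under $\bQ$, is $o(n)$. Relative entropy with respect to a product measure is superadditive, so the first $j$ coordinates have relative entropy at most $H_n/\lfloor n/j\rfloor$. By Pinsker's inequality, their law converges in total variation to that of $(Y_1,\dots,Y_j)$ under $\bQ$. We use this fact twice.

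First let $\nu$ be the law of $(Y_1,\dots,Y_n)$ given $S_n=x$, where $|x|\le L$. It is exchangeable, and it is the same under $\bP$ and $\bQ$. Under $\nu$ the density of $Y_1$ is $p(y)p_{n-1}(x-y)/p_n(x)$, which is at most a multiple of $p(y)$. So $(\lambda Y_i)^+$ is $\nu$--integrable. As $\sum_i\lambda Y_i=\lambda x$, each $\lambda Y_i$ is integrable, with mean $\lambda x/n$. The first $n-1$ coordinates have density $q_1(x-S_{n-1})/q_n(x)$ with respect to $\bQ$, so their relative entropy is
\[
\int\log\frac{q_1(Y_n)}{q_n(x)}\,\dd\nu\le\log\frac{\sup p}\rho+\frac{\lambda x}n-\log q_n(x)\le o(n).
\]
Therefore, for each $j$ and uniformly in $|x|\le L$,
\[
\int q_j(z)\,\Big|\frac{q_{n-j}(x-z)}{q_n(x)}-1\Big|\,\mu(\dd z)\longrightarrow0 .
\]
By \eqref{lower}, for every large $j$ the function $q_j$ is bounded away from $0$ on $[-L-1,L+1]$. Restricting the integral to $x-z\in(0,1]$, we get $q_n(x)\sim\bQ(S_{n-j}\in(0,1])$ uniformly in $|x|\le L$. The right side does not depend on $x$, and it is the same for $(n,j)$ and $(n+1,j+1)$. This proves the first two claims.

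Now let $\lambda\ge0$. By \eqref{lower}, $\theta_n\ge\rho^ne^{-o(n)}$. The density of $\bP(\,\cdot\,|S_n>0)$ with respect to $\bQ$, on the first $n$ steps, is thus $\rho^ne^{-\lambda S_n}\ind_{(S_n>0)}/\theta_n\le e^{o(n)}$. The entropy argument gives
\[
\int p_j(z)\,\Big|\frac{\bP(S_{n-j}>-z)}{\theta_n}-\rho^{-j}e^{\lambda z}\Big|\,\mu(\dd z)\longrightarrow0 .
\]
For every large $j$, the function $p_j$ is bounded away from $0$ on $[-2,2]$. Since $\bP(S_{n-j}>-z)$ is monotone in $z$ and $e^{\lambda z}$ is continuous, the difference in the integrand tends to $0$ at $z=0$ and at $z=1$. Taking $z=0$ and two consecutive values of $j$ gives $\theta_{n+1}/\theta_n\to\rho$. Comparing $z=1$ with $z=0$ gives $\bP(-1<S_n\le0)/\theta_n\to e^\lambda-1$. By the first part, the numerator is asymptotic to $p_n(0)\int_{[0,1)}e^{\lambda z}\mu(\dd z)$, and \eqref{ell} ends the proof.
\end{proof}

\subsection{An anti--concentration inequality}

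\begin{lemma}\label{anti}
There are $c,C>0$ such that, for all $1\le t<n$ and every event $A\in\sigma(Y_1,\dots,Y_n)$ invariant under permutations of $Y_1,\dots,Y_n$,
\[
\bQ\big(A,\ S_t\in(0,1]\big)\le\frac{C\,\bQ(A)}{\sqrt{t\wedge(n-t)}}+Ce^{-cn}.
\]
\end{lemma}

The error is exponentially small in $n$, however small $t$ is. This is what allows us to condition on events of subexponential probability.

\begin{proof}
Choose $d,w>0$ such that $\bQ(Y_1\ge d)\ge2w$ and $\bQ(Y_1\le-d)\ge2w$. Let $n_+$ and $n_-$ be the numbers of $i\le n$ with $Y_i\ge d$ and with $Y_i\le-d$. The event $G:=\{n_+\ge wn,\ n_-\ge wn\}$ is invariant under permutations, and $\bQ(G^c)\le2e^{-cn}$. Put $j:=t\wedge(n-t)$. By exchangeability it suffices to prove the following: if a fixed vector in $G$ is put in uniformly random order, then the sum of its first $t$ entries lies in $(0,1]$ with probability at most $C/\sqrt j$.

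Pair position $i$ with position $t+i$, for $1\le i\le j$. Call a pair {\sl active} if one of its entries is $\ge d$ and the other is $\le-d$. A given pair is active with probability $v:=2n_+n_-/(n(n-1))\ge2w^2$. Two given pairs (so that $n\ge4$) are both active with probability
\[
\frac{4\,n_+(n_+-1)\,n_-(n_--1)}{n(n-1)(n-2)(n-3)}\le v^2\,\frac{n(n-1)}{(n-2)(n-3)}\le v^2+\frac Cn .
\]
The number $X$ of active pairs therefore has mean at least $2w^2j$ and variance at most $j+Cj^2/n\le Cj$. By Chebyshev's inequality, $X<w^2j$ with probability at most $C/j$.

Now condition on everything except the order of the two entries within each active pair. These orders are independent and uniform. The sum of the first $t$ entries is then a constant plus $\sum_{i=1}^X\xi_id_i$, where $d_i\ge2d$ are fixed and the $\xi_i$ are independent and uniform on $\{0,1\}$. By Erd\H os' form of the Littlewood--Offord lemma \cite{Er}, such a sum lies in a given open interval of length $2d$ with probability at most $2^{-X}\binom X{\lfloor X/2\rfloor}\le X^{-1/2}$. A fixed number of such intervals cover $(0,1]$, and the claim follows.
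\end{proof}

\begin{cor}\label{antic}
For $1\le t<n$ we have
\begin{equation}\label{phiphi}
\varphi_t\le\frac C{\sqrt t},\qquad\varphi_t\,\varphi_{n-t}\le\frac{C\,\varphi_n}{\sqrt{t\wedge(n-t)}},
\end{equation}
and, if $\lambda=0$,
\begin{equation}\label{phitheta}
\varphi_t\,\theta_{n-t}\le\frac{C\,\theta_n}{\sqrt{t\wedge(n-t)}} .
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{ratio}, the two product bounds hold when $t\wedge(n-t)$ is bounded, and $\varphi_t\le2\bQ(S_t\in(0,1])$ for large $t$. The first bound is then Lemma~\ref{anti} with $n=2t$ and $A$ the whole space. When $t$ and $n-t$ are large, independence of the increments gives
\[
\varphi_t\varphi_{n-t}\le4\,\bQ\big(S_n\in(0,2],\ S_t\in(0,1]\big),
\]
and, if $\lambda=0$,
\[
\varphi_t\theta_{n-t}\le2\,\bQ\big(S_n>0,\ S_t\in(0,1]\big).
\]
Apply Lemma~\ref{anti} to both. By Lemma~\ref{ratio}, $\bQ(S_n\in(0,2])\le C\varphi_n$, and $\sqrt n\,e^{-cn}$ is $O(\varphi_n)$, and also $O(\theta_n)$ if $\lambda=0$.
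\end{proof}

We shall combine these bounds with the elementary inequality
\begin{equation}\label{sum}
\sum_{t=m}^{n-1}\frac1{t\sqrt{t\wedge(n-t)}}\le\frac C{\sqrt m},\qquad1\le m<n,
\end{equation}
obtained by splitting the sum at $n/2$.

\section{Proofs of the fluctuation estimates}\label{app:B}

Lemma~\ref{ratio} gives $\alpha_{n+1}/\alpha_n\to1$. The bounds \eqref{key} follow from \eqref{phiphi}, since $n/(t(n-t))\le2/(t\wedge(n-t))$.

\subsection{The convolution rules}
We prove Lemma~\ref{conv}. For $1\le t\le n/2$, \eqref{key} gives $y_ty'_{n-t}/\alpha_n\le Ct^{-3/2}$. So $\sum_{t\le n/2}y_ty'_{n-t}/\alpha_n\to|y|\,[y']$ by dominated convergence. The other half of the convolution is treated in the same way. The domination is uniform in any parameter, and (a) follows.

By (a), $[y^{*j}]=j|y|^{j-1}[y]$. Fix $\eta>0$. By the same argument and \eqref{key}, there are $m$ and $n_0\ge m$ such that $\sum_{t\le n-m}y_t\alpha_{n-t}\le(|y|+\eta)\alpha_n$ for $n\ge n_0$. Put $A_j:=\sup_ny^{*j}_n/\alpha_n$. In $y^{*(j+1)}_n=\sum_ty_ty^{*j}_{n-t}$, the terms with $t>n-m$ add up to at most $C|y|^j\alpha_n$, and so does the whole sum if $n<n_0$. Hence
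\[
A_{j+1}\le(|y|+\eta)A_j+C|y|^j,
\]
and so $A_j\le C(|y|+\eta)^j$ with $C$ independent of $j$. For small $\eta$, dominated convergence gives (b).\qed

\subsection{The constrained case}\label{app:c}
We complete the proof of Proposition~\ref{propc}. In the lattice case, the comparison of local ladder probabilities with $p_n(0)/n$ goes back to Alili and Doney \cite{AD}.

For $J=(0,\infty)$ or $J=[0,\infty)$, let $g^J_0:=\delta_0$ and
\begin{gather*}
g^J_n(\dd z):=\bQ(-S_1\in J,\dots,-S_n\in J,\ -S_n\in\dd z),\\
F^J_n(\dd z):=q_n(-z)\ind_J(z)\mu(\dd z).
\end{gather*}
The Spitzer--Baxter identity \cite[\S XVIII.3]{Fe}, valid for every random walk, and its derivative in $s$ read
\begin{equation}\label{SB}
\sum_{n\ge0}s^ng^J_n=\exp\Big(\sum_{n\ge1}\frac{s^n}nF^J_n\Big),\qquad n\,g^J_n=\sum_{t=0}^{n-1}g^J_t*F^J_{n-t}.
\end{equation}
Here $0\le s<1$, and products of measures are convolutions.

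\smallskip
{\sl The case $x=0$.} In the continuous set--up $K(n)=p_n(0)/n$, because for almost every bridge exactly one cyclic shift of the increments gives a positive path (see \cite{DGZ} and \cite[App.~A]{CGZ}). In the discrete set--up, take the mass at $0$ in \eqref{SB} with $J=[0,\infty)$, and decompose the paths into excursions. With $y_n:=q_n(0)/n$ and $y_0:=0$, this gives
\[
\sum_{n\ge1}s^n\rho^{-n}K(n)=1-\exp\Big(-\sum_{n\ge1}s^ny_n\Big).
\]
Thus $\chi=1-\gamma_\rc=e^{-|y|}>0$, and Lemma~\ref{conv}(b) gives $\rho^{-n}K(n)\sim\chi\alpha_n$. In both set--ups we have obtained \eqref{Das} at $x=0$, and with it $0<\gamma_\rf\le\gamma_\rc<\infty$.

\smallskip
{\sl The case $x>0$.} Put $U^J:=\sum_ng^J_n$. Then $U^{[0,\infty)}=U_\rc$ and $U^{(0,\infty)}=\chi U_\rc$. The second identity is clear in the continuous set--up, and in the discrete one it follows by splitting paths at their last zero.

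Fix $L\ge1$. For measures on $\R^+$, the mass that a convolution gives to $[0,L]$ is at most the product of the masses that the factors give to $[0,L]$. So $g^J_n([0,L])$ is at most the $n$--th coefficient of $\exp(\sum_ts^tF^J_t([0,L])/t)$. By Lemmas~\ref{ratio} and~\ref{conv}(b),
\begin{equation}\label{apriori}
g^J_n([0,L])\le C\alpha_n .
\end{equation}
By \eqref{SB}, for $n\ge1$ the measure $g^J_n$ has a density $g^J_n(x)$ on $J$ given by
\[
\frac{g^J_n(x)}{\alpha_n}=\sum_{t=0}^{n-1}\int g^J_t(\dd z)\,\ind_J(x-z)\,\frac{q_{n-t}(z-x)}{\varphi_n}.
\]
For $x\le L$ and $t\ge1$, the $t$--th term is at most $C\varphi_t\varphi_{n-t}/(t\varphi_n)$, by \eqref{apriori} and Lemma~\ref{ratio}. By \eqref{phiphi} and \eqref{sum}, the terms with $t\ge m$ add up to at most $C/\sqrt m$. Each fixed term converges uniformly to $g^J_t(\{z:x-z\in J\})$, again by Lemma~\ref{ratio}. Hence, locally uniformly in $x\in J$,
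\begin{equation}\label{gas}
g^J_n(x)/\alpha_n\longrightarrow U^J(\{z:x-z\in J\}).
\end{equation}
For $J=(0,\infty)$ the limit is $\chi W_\rc(x)$, and time reversal gives $D_n(x)=\rho^ne^{\lambda x}g^J_n(x)$ for $\mu$--almost every $x>0$. In the continuous set--up and for $n\ge2$, both sides are continuous on $(0,\infty)$, being finite sums of convolutions of an integrable function with a bounded one. So the equality holds for every $x>0$, and \eqref{Das} follows.\qed

\subsection{The free case}
We prove Proposition~\ref{propf}. Taking total masses in the analogue of \eqref{SB} for $S$ under $\bP$, we get the Sparre Andersen identities
\begin{equation}\label{SA}
\sum_{n\ge0}s^nP(n)=\exp\Big(\sum_{n\ge1}\frac{s^n}n\theta_n\Big),\qquad nP(n)=\sum_{j=1}^n\theta_j\,P(n-j).
\end{equation}
Denote by $w_t(x)$ the coefficient of $P(n-t)$ in \eqref{min}. The claim on $P_n(x)/P(n)$ is trivial at $x=0$, so we take $x>0$.

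\smallskip
{\sl The case $\lambda<0$.} For every $L$, $\bP(S_n\le L)\le C\rho^n$ is summable. So $S$ drifts to $+\infty$, which gives (i) and $P(n+1)/P(n)\to1$. Since $\sum_tw_t(x)=W_\rf(x)=B_\rf(x)$, we conclude by \eqref{min} and \eqref{rule}.

\smallskip
{\sl The case $\lambda=0$.} Given $\eta\in(0,1)$, choose $m$ with $\theta_{j+1}\ge(1-\eta)\theta_j$ for $j\ge m$. Since $P(n)\ge\theta_1^jP(n-j)$, \eqref{SA} yields
\[
(n+1)P(n+1)\ge\sum_{j=m}^n\theta_{j+1}P(n-j)\ge(1-\eta)\Big(n-\sum_{1\le j<m}\theta_1^{-j}\Big)P(n).
\]
As $P(\cdot)$ is nonincreasing, $P(n+1)/P(n)\to1$.

We turn to (ii), with $m\ge1$ arbitrary. By Lemma~\ref{ratio}, $\varphi_t/\theta_t\to0$. So by \eqref{SA}
\[
\sum_{n/2<t\le n}\alpha_tP(n-t)\le\Big(\sup_{t>n/2}\frac{\varphi_t}{\theta_t}\Big)\,\frac2n\sum_{t=1}^n\theta_tP(n-t)=o(P(n)).
\]
For $t\le n/2$, \eqref{SA} at time $n-t$ gives $P(n-t)\le\frac2n\sum_{j=t+1}^n\theta_{j-t}P(n-j)$. Using \eqref{phitheta}, \eqref{sum} and then \eqref{SA} once more, we obtain
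\begin{align*}
\sum_{m\le t\le n/2}\alpha_tP(n-t)&\le\frac2n\sum_{j=m+1}^nP(n-j)\sum_{t=m}^{j-1}\frac{\varphi_t\,\theta_{j-t}}t\\
&\le\frac C{n\sqrt m}\sum_{j=1}^n\theta_jP(n-j)=\frac C{\sqrt m}\,P(n).
\end{align*}
This proves (ii). By \eqref{apriori}, $\sup_{x\le L}w_t(x)=O(\alpha_t)$, and we conclude again by \eqref{min} and \eqref{rule}.

\smallskip
{\sl The case $\lambda>0$.} By Lemma~\ref{ratio}, $\rho^{-n}\theta_n/n\sim\alpha_n/\ell$. So (iii) follows from \eqref{SA} and Lemma~\ref{conv}(b), and it implies $P(n+1)/P(n)\to\rho$. Put
\[
y_t(x):=\rho^{-t}w_t(x)=\int_{[0,x)}e^{\lambda z}g_t^{[0,\infty)}(\dd z).
\]
By \eqref{apriori} and \eqref{gas}, $y(x)\in\cS$ with locally uniform bounds and convergence, and
\[
|y(x)|=\int_{[0,x)}e^{\lambda v}\,U_\rc(\dd v),\qquad[y(x)]=\int_{[0,x)}e^{\lambda z}\,U_\rc([0,z])\,\mu(\dd z).
\]
By \eqref{min} and Lemma~\ref{conv}(a), $P_n(x)/P(n)$ converges locally uniformly to $|y(x)|+\ell\,[y(x)]$. By Fubini's theorem and \eqref{ell}, this limit equals
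\[
\int_{[0,x)}\Big(e^{\lambda v}+\ell\int_{[v,x)}e^{\lambda z}\mu(\dd z)\Big)U_\rc(\dd v)=e^{\lambda x}\,U_\rc([0,x))=B_\rf(x),
\]
and the proof is complete.\qed

\begin{rem}
Unlike $\alpha_n$, the sequence $\theta_n/n$ can fail to be subexponential when the drift is negative. So Proposition~\ref{propf} cannot be obtained by checking the hypothesis of \cite{DS}. Let $A_i:=2^{10^i}$ and $p(A_i):=A_i^{-2}$ for $i\ge1$, and share the remaining mass equally between $0$ and $-1$. Then $v:=-\bE[Y_1]>0$ and $\lambda=0$. Take $n=\lfloor3A_i/(2v)\rfloor$ with $i$ large. By Hoeffding's inequality, the steps smaller than $A_i$ add up to less than $-A_i$, except with probability at most $e^{-cn^{4/5}}$. Outside that event, $S_n>0$ requires two steps equal to $A_i$ or one larger step, so $\theta_n\le Cn^{-2}$. For $2n/5\le t\le3n/5$ a single step $A_i$ suffices, by the law of large numbers, so $\theta_t\ge c/n$. These values of $t$ contribute at least $c\,\theta_n/n$ to $\sum_t\theta_t\theta_{n-t}/(t(n-t))$. For a subexponential sequence their contribution would be $o(\theta_n/n)$.
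\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} L. Alili and R. A. Doney, {\it Wiener--Hopf factorization revisited and some applications}, Stochastics Stochastics Rep. {\bf 66} (1999), 87--102.

\bibitem{BM} Q. Berger and B. Massouli\'e, {\it Wetting on a wall and wetting in a well: overview of equilibrium properties}, arXiv:2309.02927.

\bibitem{BD} J. Bertoin and R. A. Doney, {\it On conditioning a random walk to stay nonnegative}, Ann. Probab. {\bf 22} (1994), 2152--2167.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, {\it On a recursion formula and on some Tauberian theorems}, J. Res. Nat. Bur. Standards {\bf 50} (1953), 161--164.

\bibitem{CC} F. Caravenna and L. Chaumont, {\it An invariance principle for random walk bridges conditioned to stay positive}, Electron. J. Probab. {\bf 18} (2013); arXiv:1204.6148.

\bibitem{CGZ} F. Caravenna, G. Giacomin and L. Zambotti, {\it Sharp asymptotic behavior for wetting models in (1+1)--dimension}, Electron. J. Probab. {\bf 11} (2006), 345--362. We refer to the version arXiv:math/0511376.

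\bibitem{CNW} J. Chover, P. Ney and S. Wainger, {\it Functions of probability measures}, J. Analyse Math. {\bf 26} (1973), 255--302.

\bibitem{CE} K. L. Chung and P. Erd\H os, {\it Probability limit theorems assuming only the first moment I}, Mem. Amer. Math. Soc. {\bf 6} (1951).

\bibitem{Cs} I. Csisz\'ar, {\it Sanov property, generalized $I$--projection and a conditional limit theorem}, Ann. Probab. {\bf 12} (1984), 768--793.

\bibitem{DS} D. Denisov and V. Shneer, {\it Asymptotics for the first passage times of L\'evy processes and random walks}, J. Appl. Probab. {\bf 50} (2013), 64--84.

\bibitem{DVW} D. Denisov, V. Vatutin and V. Wachtel, {\it Local probabilities for random walks with negative drift conditioned to stay nonnegative}, Electron. J. Probab. {\bf 19} (2014), no.~88.

\bibitem{DGZ} J.--D. Deuschel, G. Giacomin and L. Zambotti, {\it Scaling limits of equilibrium wetting models in (1+1)--dimension}, Probab. Theory Related Fields {\bf 132} (2005), 471--500.

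\bibitem{Er} P. Erd\H os, {\it On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. {\bf 51} (1945), 898--902.

\bibitem{Fe} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GOR} A. Garsia, S. Orey and E. Rodemich, {\it Asymptotic behavior of successive coefficients of some power series}, Illinois J. Math. {\bf 6} (1962), 620--629.

\bibitem{IY} Y. Isozaki and N. Yoshida, {\it Weakly pinned random walk on the wall: pathwise descriptions of the phase transition}, Stochastic Process. Appl. {\bf 96} (2001), 261--284.

\bibitem{Ja} S. Janson, {\it Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surv. {\bf 9} (2012), 103--252.

\bibitem{Ke} R. W. Keener, {\it Limit theorems for random walks conditioned to stay positive}, Ann. Probab. {\bf 20} (1992), 801--824.

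\bibitem{St} C. Stone, {\it On local and ratio limit theorems}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~2 (1967), 217--224.

\bibitem{Stu} B. Stufler, {\it Gibbs partitions: the convergent case}, arXiv:1609.08859.

\bibitem{VW} V. Vatutin and V. Wachtel, {\it Local probabilities for random walks conditioned to stay positive}, Probab. Theory Related Fields {\bf 143} (2009), 177--217.

\end{thebibliography}

\end{document}
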